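\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\ALG}{\mathtt{ALG}}
\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\delay}{delay}
\DeclareMathOperator{\serve}{serve}

\title{A Short Proof for Online TCP Acknowledgment\\ under Sum-Monotone Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore, Paw{\l}owski, and Umboh (2026) studied Online TCP Acknowledgment when every
batch of packets pays an arbitrary monotone delay cost. Their main theorem is that
the best deterministic competitive ratio on $n$ packets is $\Theta(\log n)$. Its
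upper bound uses two kinds of services and a hierarchy of critical batches. Its
lower bound is a reduction to a theorem about the Parking Permit problem.

We give short, self-contained proofs of both bounds. The algorithm has one rule: on
opening a batch, solve the instance seen so far offline, and wait until the new batch
costs twice as much as the last batch of that solution. A telescoping sum shows that
this is $(2\lceil\log_2 n\rceil+2)$-competitive. For the lower bound, adding up
logarithmically many offline solutions shows that no deterministic algorithm beats
$\frac1{12}\log_2 n$ when a batch pays the square root of its longest waiting time.
\end{abstract}

\section{Introduction}

Dooly, Goldman, and Scott~\cite{DGS} introduced \emph{Online TCP Acknowledgment} to
model a receiver that saves messages by confirming several packets at once. Packets
arrive over time, an acknowledgment costs $1$ and clears everything that is pending,
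and waiting is penalized. If the receiver acknowledges batches
$\sigma_1,\dots,\sigma_k$ at times $t_1,\dots,t_k$, it pays
\begin{equation}\label{eq:obj}
  k+\sum_{i=1}^k \delay(\sigma_i,t_i).
\end{equation}

\paragraph{Additive Delay Cost.}
When a batch pays the total waiting time of its packets, the problem is settled. The
optimal deterministic ratio is $2$, attained by acknowledging whenever the pending
delay cost reaches $1$~\cite{DGS}. The optimal randomized ratio is
$e/(e-1)$~\cite{Seiden,KKR}.

\paragraph{Sum-Monotone Delay Cost.}
Bhore, Paw{\l}owski, and Umboh~\cite{BPU} considered objective~\eqref{eq:obj} for any
delay function that is monotone in the batch and in time. They showed that the greedy
rule can then lose a factor of $\Omega(n)$, and that the optimal deterministic ratio
is $\Theta(\log n)$~\cite[Theorem~1.3]{BPU}. We know of no other proof of this theorem.

Their algorithm follows each \emph{budget service} with three \emph{buffer services}.
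Arrivals may raise a budget or promote a buffer service, and the analysis arranges the
resulting critical batches in a forest with associated coverage intervals. Their lower
bound turns a TCP algorithm into an algorithm for Meyerson's Parking Permit
problem~\cite{Meyerson}, and then invokes a lower bound of Naor, Umboh, and
Williamson~\cite{NUW}.

\begin{question}
Can the $\Theta(\log n)$ bound be proved directly, without this machinery?
\end{question}

\subsection{Our Contributions}

We prove the theorem of~\cite{BPU} from first principles, with explicit constants.
Logarithms are in base $2$.

\begin{theorem}\label{thm:main}
For TCP Acknowledgment with sum-monotone delay cost on $n$ packets, the optimal
deterministic competitive ratio is $\Theta(\log n)$. More precisely:
\begin{enumerate}
\item[(i)] One deterministic algorithm, which does not know $n$, is
  $(2\lceil\log n\rceil+2)$-competitive for every monotone batch delay function.
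\item[(ii)] If the delay cost of a batch is the square root of its longest waiting
  time, every deterministic algorithm has ratio at least $\frac1{12}\log n$, even if
  it knows $n$.
\end{enumerate}
\end{theorem}

For comparison, the upper bound in~\cite{BPU} is $14\log n$. Its analysis uses
$\OPT\le n$, which presumes that a packet acknowledged on arrival has no delay cost.
Part~(i) does not need this.

\subsection{Our Techniques}

\paragraph{Upper Bound.}
Setting a budget to twice the offline cost of a suffix of the input is an idea
of~\cite{BPU}. Following the offline optimum of the requests seen so far goes back at
least to Meyerson's deterministic algorithm~\cite{Meyerson}. What we change is the
suffix. The algorithm of~\cite{BPU} takes the longest suffix that, \emph{as a separate
instance}, is best served in one batch. We take the last batch of an optimal solution
to \emph{the whole input so far}, and we never revise a budget.

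The cost of this batch is a difference of two prefix optima. Among budgets within a
factor of $2$ of each other, these differences telescope
(Lemma~\ref{lem:key}), so each such class costs at most $2\,\OPT$. Charging one class
at a time and discarding the cheapest classes is standard; see~\cite{NUW} for interval
covering, and~\cite{CT} for a per-type charging argument for Parking Permit.

\paragraph{Lower Bound.}
The adversary releases a packet shortly after each acknowledgment. This adversary, the
scales (cost $2^k$ for length $4^k$), and the comparison with one offline solution per
scale come from the Parking Permit lower bounds of~\cite{Meyerson,NUW}, which
\cite{BPU} transferred to TCP. We claim only a shorter argument. With square-root
delay, the whole bound follows from two geometric series, so no permits, rounding,
simulation, or outside theorem are needed.

\section{Preliminaries}

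\paragraph{Problem Setup.}
Packets $1,\dots,n$ arrive at times $a_1\le\dots\le a_n$, and $[i,j]$ denotes the set
of packets $i,\dots,j$. A solution splits the packets into batches of consecutive
packets and acknowledges each batch no earlier than its last arrival. Acknowledging
$\sigma$ at time $t$ costs $\serve(\sigma,t)=1+\delay(\sigma,t)$. The delay function is
nonnegative and \emph{monotone}: $\delay(\sigma,t)\le\delay(\sigma',t')$ whenever
$\sigma\subseteq\sigma'$ and $t\le t'$. An online algorithm can evaluate it on packets
that have already arrived. We write $\ALG$ and $\OPT$ for the online and the optimal
offline cost, and set
\[
  c(i,j)=\serve([i,j],a_j).
\]
By monotonicity, enlarging the interval $[i,j]$ cannot decrease $c(i,j)$.

\paragraph{Budgets.}
Suppose packet $s$ arrives when nothing is pending, and let $b>c(s,s)$. To \emph{open a
batch with budget $b$} is to collect packets until the cost $\serve$ of the pending
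batch reaches $b$, and then acknowledge. We keep the two conventions that the algorithm
of~\cite[Section~4.3.1]{BPU} relies on: the pending cost does not jump past the budget,
and a batch that never reaches its budget is acknowledged when the input ends.
(Section~\ref{sec:jumps} treats delay costs with jumps.) We use only two properties of
such a batch:
\begin{enumerate}
\item[(B1)] It costs at most $b$.
\item[(B2)] If a packet $j>s$ is not in it, then $c(s,j)\ge b$.
\end{enumerate}
For (B2), note that the batch is contained in $[s,j]$ and had reached cost $b$ by time
$a_j$.

\section{Sum-Monotone Delay Cost}

We first recall the offline recurrence, then prove the two parts of
Theorem~\ref{thm:main} in order.

\subsection{Offline Model}

As in~\cite{DGS,BPU}, let $\DP[j]$ be the least total $c$-cost of a partition of
$[1,j]$ into intervals. Thus $\DP[0]=0$ and
\begin{equation}\label{eq:dp}
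  \DP[j]=\min_{1\le i\le j}\bigl\{\DP[i-1]+c(i,j)\bigr\}.
\end{equation}
This value can be computed as soon as packet $j$ arrives.

\begin{observation}\label{obs:mono}
$0=\DP[0]\le\DP[1]\le\dots\le\DP[n]\le\OPT$.
\end{observation}

\begin{proof}
Deleting packet $j$ from a partition of $[1,j]$ shrinks or removes its last interval,
so $\DP[j-1]\le\DP[j]$. Every solution pays at least $c(i,j)$ for a batch $[i,j]$, so
$\DP[n]\le\OPT$.
\end{proof}

\subsection{Online Model}

\subsubsection{Algorithm Description}

Call a packet a \emph{leader} if it is the first packet of one of the algorithm's
batches.

\begin{quote}
\textbf{Algorithm.} When a packet $s$ arrives and nothing is pending, choose any
$i_s\le s$ with $\DP[s]=\DP[i_s-1]+c(i_s,s)$. Set the \emph{price} $p_s=c(i_s,s)$, and
open a batch with budget $2p_s$.
\end{quote}

The budget is valid because $p_s\ge c(s,s)\ge1$. Also, $p_s\le\DP[s]\le\OPT$.

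\subsubsection{Analysis}

Unless its price is at least double that of an earlier leader, a leader is paid for by
the growth of the offline optimum between the two.

\begin{lemma}\label{lem:key}
If $s<r$ are leaders and $p_r<2p_s$, then $p_r\le\DP[r]-\DP[s]$.
\end{lemma}

\begin{proof}
Packet $r$ is not in the batch of $s$, so (B2) gives
\[
  c(s,r)\ge 2p_s>p_r=c(i_r,r).
\]
Hence $[i_r,r]$ does not contain $[s,r]$, that is, $i_r>s$. By
Observation~\ref{obs:mono}, $\DP[r]=\DP[i_r-1]+p_r\ge\DP[s]+p_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $x>0$, and let $s_1<\dots<s_m$ be the leaders with price in $(x/2,x]$. We have
$p_{s_1}\le\DP[s_1]$, and Lemma~\ref{lem:key} gives
$p_{s_h}\le\DP[s_h]-\DP[s_{h-1}]$ for $h\ge2$. These bounds telescope:
\[
  p_{s_1}+\dots+p_{s_m}\le\DP[s_m]\le\OPT .
\]
Let $L=\lceil\log n\rceil$, and apply this with $x=\OPT/2^\ell$ for
$\ell=0,\dots,L-1$. The prices in $(\OPT/2^L,\OPT]$ then total at most $L\cdot\OPT$.
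There are at most $n$ other prices, each at most $\OPT/2^L\le\OPT/n$, so they total at
most $\OPT$. By (B1),
\[
  \ALG\le 2\sum_{\text{leaders }s}p_s\le 2(L+1)\,\OPT. \qedhere
\]
\end{proof}

\subsection{Lower Bound for Arbitrary Algorithms}

Let $\delay([i,j],t)=\sqrt{t-a_i}$. This function is monotone and continuous in time,
and it does not change when a new packet joins a pending batch. Fix $n$ and a
deterministic algorithm.

\paragraph{The Adversary.}
Packet $1$ arrives at time $1$. For $j<n$, packet $j+1$ arrives one time unit after the
algorithm acknowledges packet $j$. If a packet ever waits for $n^4$ time units, the
adversary releases the remaining packets arbitrarily. Then $\ALG\ge n^2$, whereas
acknowledging on arrival gives $\OPT\le n$, and we are done.

We may therefore assume that every packet $j$ is acknowledged alone, after a finite
wait $w_j$. Put $x_j=1+w_j$, so that $a_{j+1}-a_j=x_j$ for $j<n$. Then
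\begin{equation}\label{eq:alg}
  \ALG=\sum_{j=1}^n\bigl(1+\sqrt{w_j}\bigr)\ \ge\ \sum_{j=1}^n\sqrt{x_j}\ \ge\ n .
\end{equation}

\begin{lemma}\label{lem:scale}
For every $u\ge1$, we have $\OPT\le 2u+2\sum_{j=1}^n\min\{u,\,x_j/u\}$.
\end{lemma}

\begin{proof}
Consider the solution that acknowledges $u^2$ time units after the oldest pending
packet arrived. Each of its batches costs $1+u\le2u$. If $[i,j]$ is a batch other than
the last, then $x_i+\dots+x_j=a_{j+1}-a_i>u^2$. It follows that
\[
  \sum_{h=i}^j\min\{u,\,x_h/u\}\ge u,
\]
since either some term equals $u$ or every term equals $x_h/u$. So this batch costs at
most twice the displayed sum. Add these bounds, and add $2u$ for the last batch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $U$ consist of the powers of two $1,2,4,\dots$ that are at most $n$. Then
$|U|>\log n$ and $\sum_{u\in U}u<2n$. For every $x\ge1$, two geometric series give
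\[
  \sum_{u\in U}\min\{u,\,x/u\}
  =\sum_{u\in U,\ u\le\sqrt x}u\ +\sum_{u\in U,\ u>\sqrt x}\frac xu
  \ \le\ 2\sqrt x+2\sqrt x .
\]
Summing Lemma~\ref{lem:scale} over $u\in U$ and using~\eqref{eq:alg}, we get
\[
  \OPT\cdot\log n\ \le\ 4n+8\sum_{j=1}^n\sqrt{x_j}\ \le\ 12\,\ALG. \qedhere
\]
\end{proof}

Since $\ALG\ge n$ on these inputs, the $\Omega(\log n)$ bound survives an additive
constant in the definition of competitiveness. This completes the proof of
Theorem~\ref{thm:main}.

\subsection{Delay Costs with Jumps}\label{sec:jumps}

The following remarks concern the conventions on budgets. The proofs above do not
depend on them.

\begin{remark}
Part~(i) holds for delay costs with jumps whenever the algorithm is able to stop before
a jump. Suppose that $\delay(\sigma,\cdot)$ is left-continuous (or time is discrete) and
is known for the pending batch $\sigma$. Suppose also that, on seeing a new packet, the
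algorithm may acknowledge the earlier packets without it. Implement budget $b$ as
follows. While $[s,j]$ is pending, let $T$ be the last time with $\serve([s,j],T)\le b$,
possibly $T=\infty$. If packet $j+1$ has not arrived by time $T$, acknowledge at $T$.
Otherwise, admit packet $j+1$ if $c(s,j+1)\le b$, and if not, acknowledge $[s,j]$ at
time $a_{j+1}$.

The batch costs at most $b$, and the first packet $j+1$ left out has $c(s,j+1)>b$. So
(B1) and (B2) hold, and the analysis is unchanged.
\end{remark}

\begin{remark}
Any proof of the theorem needs conventions of this kind. If the last batch cannot be
held until the input ends, then even $\delay\equiv0$ lets an adversary force $n$
acknowledgments where one suffices.

Likewise, suppose an acknowledgment must include a packet arriving at the same instant,
and jumps are unrestricted. Give a batch delay cost $n$ if it has at least two packets
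and one of them arrived at a non-integer time, and $0$ otherwise. Release packets at
times $1,2,\dots$. If some packet $j<n$ is not acknowledged before time $j+\frac12$,
release one packet at that time and the rest at later integer times. The algorithm pays
at least $n$ whether or not this happens, while $\OPT\le3$.
\end{remark}

\section{Conclusion}

Both halves of the $\Theta(\log n)$ bound come from a sum over logarithmically many
scales. In the upper bound, the online batches of one scale cost $O(\OPT)$ in total. In
the lower bound, the offline solutions of all scales cost $O(\ALG)$ in total.

The leading constant of the deterministic ratio lies between $1/12$ and $2$, and we
have not tried to optimize it. The question of~\cite{BPU} on the power of randomization
is not addressed here.

\end{document}
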